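\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem~\ref{t:main}}
\newtheorem*{introB}{Theorem~\ref{t:monodromy}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\out}{\textup{Out}(F_r)}
\newcommand{\os}{\textup{CV}_r}
\newcommand{\ol}{\overline}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\G}{\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vphi}{\varphi}
\newcommand{\fork}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\IW}{IW}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}

\title{$\out$ train track automata:\\ Components of the lone axis strata}
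\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every rank, the components of all lone axis strata of geodesics in Culler--Vogtmann Outer space. This is an $\out$ counterpart of the Kontsevich--Zorich theorem. We also show that the principal stratum has full monodromy, while orientable components preserve spin structures.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\geq 3$ and let $F_r$ be free of rank $r$. A fully irreducible $\vphi\in\out$ translates along geodesics in Outer space $\os$ \cite{cv86}, obtained by repeating a Stallings fold decomposition \cite{s83} of a train track representative \cite{bh92}. The ideal Whitehead graph $\IW(\vphi)$ of \cite{hm11} plays the role of the singularity list of a pseudo-Anosov, and \cite{akp} uses it to sort these geodesics into strata. The analogy with Teichm\"uller geodesics is closest for the lone axis outer automorphisms of \cite{mp}, whose geodesic is unique. For each candidate graph $G$, \cite{pfaff} builds a finite directed graph $\mA(G)$, the lone axis automaton, whose loops include every axis in the stratum of $G$. It serves the stratum as Rauzy diagrams serve a stratum of differentials.

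For surfaces, the theory of strata rests on two classifications. \cite{ms} determines which strata are nonempty, and \cite{kz} and \cite{lanneau} determine their components. For $\out$, earlier work has mostly concerned the first question. \cite{iwg1} gives graphs that do not occur, \cite{iwg2} realizes the complete graph on $2r-1$ vertices, \cite{iwg3} treats the connected five-vertex graphs in rank 3, and \cite{clindex} realizes all nonmaximal index lists. \cite{akp} realizes the \emph{principal} graph, a disjoint union of $2r-3$ triangles, whose automaton is computed for $r=3$ in \cite{gp} and \cite{ahlp}. We know of no earlier classification of components in higher rank.

This paper answers the second question for all lone axis strata. The candidate graphs, which we call \emph{lone axis graphs}, are the simplicial graphs of index $\frac32-r$ whose components have at least three vertices and no cut vertex. A \emph{polarization} of $G$ is a partition $X\sqcup Y$ of its vertices such that each edge joins $X$ to $Y$ and $|Y|=|X|+1$. If the attracting lamination of $\vphi$ is orientable, then the incoming and outgoing directions polarize $\IW(\vphi)$. We call a strongly connected component of $\mA(G)$ \emph{essential} if one of its loops has a Perron--Frobenius transition matrix. In short form, the classification is as follows.

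\begin{introA}
Let $G$ be a lone axis graph.
\begin{itemize}
\item[(a.)] $\mA(G)$ has exactly one nonorientable essential component, and exactly one orientable essential component for each $\Aut(G)$-orbit of polarizations of $G$.
\item[(b.)] Each vertex of $\mA(G)$ leads to exactly one essential component, and no edge leaves an essential component.
\item[(c.)] Each essential component carries lone axis outer automorphisms with ideal Whitehead graph $G$.
\end{itemize}
\end{introA}

Thus orientation is the only invariant. There are no counterparts of the hyperelliptic components or the spin parity of \cite{kz}, and there are no exceptions in low rank. If $G$ contains an odd cycle, its stratum has a single component; in particular, the principal stratum is connected in every rank. Rank 3 has 14 lone axis strata and 15 components, with $K_{2,3}$ contributing two. The number of components is unbounded: for $K_{2,3}\sqcup K_{3,4}\sqcup\dots\sqcup K_{2m+2,2m+3}$ it is $1+\binom{2m+1}{m}$. Geometrically, any finitely many axes in one component are shadowed, for as long as one likes, by a single axis in that component (Corollary \ref{c:shadow}).

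The automaton describes a stratum modulo $\out$. The number of components lying above a given component $\mC$, once markings are remembered, is the index of the \emph{monodromy group} $\Mon(\mC)\leq\out$ generated by the loops of $\mC$. For abelian differentials, \cite{cs} describes the corresponding groups by higher spin structures. Such structures also appear here.

\begin{introB}
\leavevmode
\begin{itemize}
\item[(a.)] If $G$ cannot be made bipartite by deleting one vertex, then $\Mon(\mC)$ has index at most $2$. For the principal stratum it is all of $\out$.
\item[(b.)] If $G$ is bipartite and $\mC$ is nonorientable, the index is at least $2^r-1$.
\item[(c.)] If $G$ has components $G_i$ and $\mC$ has polarization $(X,Y)$, the index is at least $d^r$, where $d=\gcd_i(|Y\cap G_i|-1)$.
\end{itemize}
\end{introB}

In \S\ref{s:states} we recast $\mA(G)$ as a sliding puzzle on $G$, reminiscent of those in \cite{wilson}. Freezing an edge turns the puzzle into one of smaller rank, which permits induction. The orientable case (\S\ref{s:oriented}) is then short. The nonorientable case (\S\ref{s:mixing}) is harder because moves need not be reversible; see Example \ref{e:transient}. Its main step, Proposition \ref{p:reflecting}, shows that every essential component contains a sufficiently flexible state, except when $G$ is a pentagon. In \S\ref{s:classification} we return to outer automorphisms, removing Nielsen paths by the legalizing method of \cite{cllong}.

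We do not treat graphs with cut vertices or of other indices, where axes are no longer unique. We also do not determine the monodromy groups in cases (b.) and (c.). We conjecture that they have finite index for $r\geq 4$.

\section{Background}

\subsection{Train track maps \& Nielsen paths}

Let $g\colon\G\to\G$ be a homotopy equivalence of a finite graph, taking vertices to vertices and edges to nontrivial edge paths. It is a \emph{train track (tt) map} if $g^k(e)$ is reduced for each edge $e$ and each $k>0$. A \emph{direction} is an oriented edge, regarded at its initial vertex, and a \emph{turn} is a pair of directions at one vertex. Two directions are in the same \emph{gate} if a power of the induced direction map $Dg$ identifies them. A turn is \emph{illegal} if it lies in one gate, and \emph{taken} if some $g^k(e)$ crosses it. A path is \emph{legal} if it crosses no illegal turn. The transition matrix of $g$ is \emph{Perron--Frobenius (PF)} if it has a positive power.

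A \emph{periodic Nielsen path (PNP)} is a nontrivial reduced path that some power of $g$ preserves up to homotopy rel endpoints. If a tt map with PF transition matrix has a PNP, then it has one consisting of two nontrivial legal paths meeting at an illegal turn \cite[Lemma 3.4]{bh92}. We also use bounded cancellation \cite{cooper}: for each $g$ there is a $K$ such that, whenever $\ol\alpha\beta$ is reduced, the reduced images of $\alpha$ and $\beta$ share at most $K$ initial edges.

\subsection{Ideal Whitehead graphs \& lone axes}

The \emph{local Whitehead graph} at a vertex has the directions there as its vertices and the taken turns as its edges. Its restriction to the periodic directions is the \emph{stable Whitehead graph}.

\begin{prop}[{\cite[Proposition 4.1]{iwg2}, \cite[Proposition 3.35]{akp}}]\label{p:fic}
A tt map with no PNPs, with PF transition matrix, and with connected local Whitehead graphs represents an ageometric fully irreducible outer automorphism $\vphi$.
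\end{prop}

In this situation $\IW(\vphi)$ is the disjoint union of the stable Whitehead graphs having at least three vertices. A \emph{lone axis graph} of rank $r$ is a finite simplicial graph with $c\geq1$ components and $2r-3+2c$ vertices, such that each component has at least three vertices and no cut vertex. The vertex count says that the index is $\frac32-r$. A \emph{lone axis outer automorphism} is an ageometric fully irreducible $\vphi\in\out$ such that $\IW(\vphi)$ is a lone axis graph of rank $r$. Such a $\vphi$ has a unique axis \cite[Theorem 4.7]{mp}.

\subsection{The lone axis automaton}

Let $G$ be a lone axis graph. We recall $\mA(G)$ from \cite[\S 10]{pfaff}. A \emph{lone axis lamination train track (ltt) structure} on an edge-labeled graph $\G$ has one vertex for each direction of $\G$, and a black edge joining the two directions of each edge of $\G$. One vertex $\rho$ is red, and a single red edge joins it to another direction at the same vertex of $\G$. The other vertices span a purple copy of $G$, with one component at each vertex of $\G$. A path is \emph{smooth} if it alternates between black and colored edges. The structure is \emph{birecurrent} if a closed smooth path crosses all of its edges.

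The vertices of $\mA(G)$ are the birecurrent structures. Its edges are the relabelings and the following proper full folds. Choose a purple direction at the same vertex of $\G$ as $\rho$, joined to $\rho$ by neither a red nor a black edge, and fold either of these two directions over the other. If the fold is $E\mapsto E'E$, then $E$ is the new red vertex, $[\ol{E'},E]$ is the new red edge, and the images of the old colored edges are the new purple edges. The result must again be a vertex of $\mA(G)$. Unlike \cite{pfaff}, we keep the edges between distinct strongly connected components.

By \cite[Theorem 10.6]{pfaff}, the axis of each lone axis $\vphi$ is given by a directed loop in $\mA(\IW(\vphi))$. The loop composes to a tt representative of $\vphi$ with PF transition matrix, so it lies in an essential component. We say that this component \emph{carries} $\vphi$.

\section{States \& moves}\label{s:states}

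For the sake of induction, in \S\ref{s:states}--\S\ref{s:mixing} we let $G$ be any finite graph, possibly with loops, whose vertex set $V$ has odd size at least 3. We write $u\sim v$ for adjacency and $N(u)$ for the set of neighbors of $u$. Thus $u\sim u$ when $u$ has a loop.

\subsection{Definitions}

A \emph{state} $B$ is a set of two-element subsets of $V$, called \emph{black edges}, of the following form. Two of them, $qs$ and $qt$, share a vertex. They form the \emph{fork} $\fork{s,q,t}$, with \emph{center} $q$ and \emph{tips} $s,t$. The others, called the \emph{pairs} of $B$, partition $V-\{s,q,t\}$. Black edges need not be edges of $G$.

If $t\sim q'$ and $q'\neq s$, we may replace $qs$ by $q's$. This is a \emph{move}, and we say that \emph{$t$ sends $s$ to $q'$}. Either tip may send the other. If $q'=q$, the state is unchanged. If $q'=t$, the fork becomes $\fork{s,t,q}$. Otherwise $qt$ becomes a pair, and the pair containing $q'$ joins the fork.

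The states reachable from $B$ by zero or more moves are its \emph{descendants}. A \emph{class} is a maximal set of mutually reachable states. It is \emph{terminal} if no move leaves it. A \emph{permanent pair} of a class is a pair of all of its states.

An \emph{arrow} is an oriented black edge $(u,v)$, with tail $u$ and head $v$. A \emph{walk} is a sequence of arrows $(u_1,v_1),(u_2,v_2),\dots$ with $v_i\sim u_{i+1}$. A state is \emph{recurrent} if some closed walk uses each black edge and each edge of $G$. It is \emph{mixing} if there is a walk from any arrow to any other. It is \emph{oriented}, by a polarization $(X,Y)$, if each black edge joins $X$ to $Y$ and there is a walk from any arrow with tail in $X$ to any other such arrow. The center then lies in $X$.

\begin{lem}[Types of states]\label{l:types}
A state is recurrent if and only if it is mixing or oriented. Moves take mixing states to mixing states, and states oriented by $(X,Y)$ to states oriented by $(X,Y)$.
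\end{lem}

\begin{proof}
Mixing states and oriented states are clearly recurrent. Suppose $B$ is recurrent but not mixing, and let $A$ be the set of arrows of a closed walk witnessing recurrence. Then $A\cup\ol A$ contains all arrows, so we cannot have walks both from $A$ to $\ol A$ and back. In particular, $A$ orients each black edge. If $(s,q)$ and $(q,t)$ were both in $A$, then $(s,q)\in A$ and $(t,q)\in\ol A$ would have the same successors, giving walks both ways. So no vertex is both a head and a tail in $A$. Each edge of $G$ is used by the closed walk, hence joins a head to a tail. Thus $B$ is oriented.

When $t$ sends $s$ to $q'$, replacing $(q,s)$ by $(q,t),(q',s)$, and $(s,q)$ by the reverse, takes walks to walks. This gives the second statement.
\end{proof}

\subsection{States describe the automaton}\label{ss:dictionary}

In this subsection $G$ is a lone axis graph. A state $B$ defines a graph $\G_B$, whose vertices are the components of $G$ and whose edges are the black edges. If $B$ is recurrent, then $\G_B$ is connected of rank $r$. Each direction of $\G_B$ is an arrow, and we \emph{label} it by its tail. The move in which $t$ sends $s$ to $q'$ defines a proper full fold
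\begin{equation}\label{eq:fold}
\G_B\to\G_{B'},\qquad (q,s)\mapsto(q,t)(q',s),
\end{equation}
whose direction map preserves labels.

Given a tip $t$ of $B$, form an ltt structure $\mG(B,t)$ from $G$ and $B$ by detaching $qs$ from $q$, calling the loose end $\rho$, and joining $\rho$ to $t$ by a red edge.

\begin{lem}[Dictionary]\label{l:dictionary}
Up to relabeling, the vertices of $\mA(G)$ are the structures $\mG(B,t)$ with $B$ recurrent, taken modulo $\Aut(G)$. The folds out of $\mG(B,t)$ lead precisely to the structures $\mG(B',t')$, where $B'$ arises by $t$ sending the other tip somewhere and $t'$ is either tip of $B'$.
\end{lem}

\begin{proof}
Identify the purple graph of a birecurrent structure with $G$, and let $s$ and $t$ be the black and red neighbors of $\rho$. We have $s\neq t$, since otherwise a closed smooth path through the red edge could never leave $\{s,\rho\}$. Let $q$ be the black neighbor of $t$. Replacing $\rho s$ by $qs$ gives the unique $B$ for which the structure is $\mG(B,t)$. Closed walks of $B$ correspond to closed smooth paths of $\mG(B,t)$, with $(q,s)$ corresponding to $q,t,\rho,s$. So recurrence corresponds to birecurrence.

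A fold identifies $\rho$ with some $q'\notin\{s,t\}$ and turns the red edge into a purple edge $[t,q']$. The purple graph remains isomorphic to $G$ exactly when $t\sim q'$. In that case let $B'$ arise by $t$ sending $s$ to $q'$, and let $\fork{s,q',t''}$ be its fork. Folding $\rho$ over $q'$ gives $\mG(B',t'')$, and folding $q'$ over $\rho$ gives $\mG(B',s)$. Both are birecurrent by Lemma \ref{l:types}.
\end{proof}

Consequently, closed sequences of moves between recurrent states give loops of $\mA(G)$, and some power of each loop arises this way. Up to cyclic reordering, the folds of the loop are the folds \eqref{eq:fold}.

\subsection{Freezing pairs}

Let $P$ be a set of disjoint two-element subsets of $V$. A \emph{connection from $u$ to $v$ through $P$} is a walk $(u_1,v_1),\dots,(u_k,v_k)$ on elements of $P$, with $u\sim u_1$ and $v_k\sim v$. When $u\sim v$ we also allow the \emph{trivial} connection, with $k=0$. Let $G/P$ be the graph on the vertices not covered by $P$ in which $u$ and $v$ are adjacent when there is such a connection. Loops arise when $u=v$. We write $G/e$ when $P=\{e\}$.

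\begin{lem}[Freezing]\label{l:freeze}
\leavevmode
\begin{enumerate}[(a)]
\item Let $P$ be a set of pairs of $B$. Then $B-P$ is a state for $G/P$, which is mixing or oriented if $B$ is. If $B'$ is a descendant of $B-P$, then $B'\cup P$ is a descendant of $B$.
\item Suppose each vertex of $e$ has a neighbor outside $e$. If $B'$ is a mixing state for $G/e$, then $B'\cup\{e\}$ is mixing. The same holds for oriented states, if the polarization is restricted from one of $G$ and $e$ meets both of its sides.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Deleting the arrows on $P$ from a walk leaves a walk for $G/P$. Suppose $t$ sends $s$ to $q'$ in $G/P$, by way of a connection $(u_1,v_1),\dots,(u_k,v_k)$. In $G$, let $t$ send $s$ to $u_1$, then let $v_1$ send $s$ to $u_2$, and so on, until $v_k$ sends $s$ to $q'$.

(b) Walks for $G/e$ expand to walks for $G$, and each arrow on $e$ has both a predecessor and a successor in $B'$.
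\end{proof}

\section{Oriented states}\label{s:oriented}

\begin{prop}\label{p:oriented}
Let $(X,Y)$ be a polarization of a graph $G$ without isolated vertices. Then the states oriented by $(X,Y)$ form one nonempty terminal class, and any two elements of $Y$ are the tips of one of its states.
\end{prop}

\begin{proof}
Let $B$ be oriented by $(X,Y)$, and let $X_0\subseteq X$ be the set of centers of its descendants. Suppose $x\in X_0$ and $xy\in B$. The first time that $x$ is the center, $y$ is a tip. Hence $N(y)\subseteq X_0$. So no walk leaves the set of arrows of $B$ with tail in $X_0$, which forces $X_0=X$. Thus each $y\in Y$ is a tip of some descendant.

Take such a descendant, with fork $\fork{y,q,u}$, and let $t\in Y$ lie in a pair $xt$. Freeze all other pairs, so that only $q$ and $x$ remain of $X$. The frozen state is oriented, so $t\sim q$, the vertex $u$ has a neighbor, and $x$ is adjacent to $u$ or $y$. If $u\sim x$, let $u$ send $y$ to $x$. Otherwise $y\sim x$ and $u\sim q$; let $y$ send $u$ to $x$, and then let $u$ send $t$ to $q$. In either case the tips become $y$ and $t$.

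We now induct on $|X|$. If $|X|=1$, there is exactly one oriented state. Suppose $|X|\geq2$, and let $B$ and $B^*$ be oriented by $(X,Y)$. Choose a pair $e=xy$ of $B^*$, with $x\in X$. As $B^*$ is oriented, $x$ has a neighbor $t\neq y$ and $y$ has a neighbor $x'\neq x$. Starting from $B$, make $y$ and $t$ the tips, let $t$ send $y$ to $x$, and let $y$ send the other tip to $x'$. Now $e$ is a pair. By induction in $G/e$ and Lemma \ref{l:freeze}a, $B^*$ is a descendant of $B$.

For existence, choose $x\in X$ and $y\in Y$, nonadjacent if possible, and let $e=xy$. Each has a neighbor outside $e$, so $G/e$ has no isolated vertices. Apply induction and Lemma \ref{l:freeze}b.
\end{proof}

\section{Mixing states}\label{s:mixing}

\subsection{Admissible graphs \& safe pairs}

We call $G$ \emph{admissible} if each component has at least three vertices and no cut vertex. Each vertex then has at least two neighbors other than itself. A two-element set $e\subset V$ is \emph{safe} if it is not contained in a component with at most four vertices, and each of its vertices has either a loop or two neighbors outside $e$. For example, two vertices in different components form a safe set, as do two nonadjacent vertices when $G$ is connected and $|V|\geq5$.

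\begin{lem}[Safe sets]\label{l:safe}
Let $G$ be admissible.
\begin{enumerate}[(a)]
\item If $e$ is safe, then $G/e$ is admissible. The remaining vertices of the components meeting $e$ form a single component of $G/e$.
\item If a safe $e$ is an edge of the fork of $B$, then it is a pair of some descendant of $B$.
\item If $|V|\geq5$, then there is a mixing state.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $e=xy$, and let $K$ be the set of those remaining vertices, so that $|K|\geq3$. Let $A,A'\subseteq K$ be the nonempty sets of neighbors of $x$ and $y$ outside $e$. Fix $z\in K$. Since $z$ is not a cut vertex, each vertex of $K-z$ is joined to $A\cup A'$ by a path in $K-z$. So it suffices to show that $(A\cup A')-z$ spans a connected subgraph of $G/e$. In $G/e$, all of $A$ is adjacent to all of $A'$, which settles this unless, say, $A=\{z\}$. In that case $x$ has a loop, so $A'$ spans a complete subgraph of $G/e$.

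(b) Let the fork be $\fork{s,q,t}$, with $e=sq$. If $s$ has a neighbor outside the fork, it sends $t$ there. Otherwise $s$ has a loop, and it sends $t$ to $s$. Then $q$ sends $t$ out of the fork. This is possible because otherwise $\{s,q,t\}$ would be a component, or $t$ would be a cut vertex.

(c) A safe $e$ exists, by the examples above or because $G$ is complete. By induction and Lemma \ref{l:freeze}b, it suffices to find a mixing state for $G/e$ when $|V|=5$. In that case the vertices of $e$ have a common neighbor outside $e$, or one of them has a loop. So $G/e$ is a triangle with a loop, and the state centered at the loop is mixing.
\end{proof}

\subsection{Frames \& reflecting states}

A \emph{frame} $(M,s)$ consists of a vertex $s$ and a partition $M$ of $V-s$ into pairs. We write $\ol x$ for the partner of $x$ in $M$. Let $D(M)$ be the directed graph on $V-s$ with an edge $x\to x'$ whenever $\ol x\sim x'$. Paths in $D(M)$ are always directed. They are the walks on $M$, recorded by their tails, and the involution $x\mapsto\ol x$ reverses them.

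For $q\neq s$, the state $M+sq$ has fork $\fork{s,q,\ol q}$, and we say that $s$ \emph{sits at} $q$. Moves \emph{slide} $s$ along any path of $D(M)$. The same state also belongs to the frame $(M-q\ol q+qs,\ \ol q)$, with $\ol q$ sitting at $q$. We call this change of frame \emph{swapping at $q$}. Each move is a slide in one of the two frames of a state.

A frame is \emph{transitive} if $D(M)$ is strongly connected. A state is \emph{reflecting} if one of its tips has a connection to itself through the pairs of the state.

\begin{lem}\label{l:basic}
Let $M+sq$ be mixing.
\begin{enumerate}[(a)]
\item From each vertex of $D(M)$ there is a path to $q$ or to some $x$ with $\ol x\sim s$.
\item Through the pairs of the state there is a connection from $q$ to $q$, and one from a tip to a tip.
\item Any mixing state with the same pairs lies in the same class.
\end{enumerate}
\end{lem}

\begin{proof}
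For (a), follow a walk until it first uses $sq$. For (b), take a shortest walk from an arrow with head $q$ to one with tail $q$, and a shortest walk from an arrow with tail $q$ to one with head $q$. For (c), freeze all pairs. By (b), both centers then have loops, and a tip with a loop can make itself the center.
\end{proof}

\begin{lem}[Reflecting states give transitive frames]\label{l:grow}
The class of a reflecting mixing state contains the states of a transitive frame.
\end{lem}

\begin{proof}
Write the state as $M+sq$, where $\ol q$ has a connection to itself. By Lemma \ref{l:basic}b, $q$ and $\ol q$ lie in one strongly connected component $C$ of $D(M)$, and so $C=\ol C$. Among all states of the class and their frames with this property, choose $|C|$ maximal. If $N(s)\subseteq C\cup\{s\}$, then Lemma \ref{l:basic}a shows that each vertex of $D(M)$ has a path to $C$. By symmetry each has a path from $C$, so the frame is transitive.

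Suppose instead that $s\sim u$ with $u\notin C\cup\{s\}$. Write $\{q,\ol q\}=\{a,b\}$ and $v=\ol u$, and freeze all of $M$ except $ab$ and $uv$. Both $a$ and $b$ acquire loops. Since the state is mixing, $v$ has a neighbor other than $u$. We name $a$ and $b$ so that this neighbor is $s$, $b$, or $v$.

Slide $s$ to $b$ and let it send $a$ to $u$. The new state has fork $\fork{a,u,v}$ and pair $sb$. We claim that it lies in the original class. Either $v$ sends $a$ to $s$ or $b$, or else $v$ sends $a$ to $v$ and then $u$ sends $a$ to $s$. This restores the pair $uv$, and Lemma \ref{l:basic}c proves the claim.

In the frame in which $v$ sits at $u$, we have the closed walk $(u,a),(a,u),(s,b),(b,s)$. Each vertex of $C-\{a,b\}$ is a tail in a connection from $\{a,b\}$ to $\{a,b\}$ through the frozen pairs. So, after unfreezing, the strongly connected component of $u$ is invariant under the new involution and contains $C\cup\{s,u\}$. This contradicts maximality.
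\end{proof}

\subsection{Classes without reflecting states}

The next two examples account for the hypotheses of Proposition \ref{p:reflecting}.

\begin{ex}\label{e:pentagon}
Let $G$ be the \emph{pentagon}, the loopless cycle on $\ZZ/5$. By Lemma \ref{l:basic}b, its mixing states are the five states $B_q$ with fork $\fork{q+2,q,q+3}$ and pair $\{q+1,q+4\}$. The tip $q+2$ sends $q+3$ to $q+1$, giving $B_{q+1}$. The only other move gives $B_{q-1}$. So these states form a terminal class with no permanent pair. None is reflecting, and hence no frame is transitive.
\end{ex}

\begin{ex}\label{e:transient}
Let $G$ be the disjoint union of a triangle $q,a,b$ and a $4$-cycle $s,t,x,y$. The state with fork $\fork{s,q,t}$ and pairs $ab,xy$ is mixing. Up to symmetry, its only predecessor has fork $\fork{s,a,b}$ and pairs $qt,xy$, and this fails Lemma \ref{l:basic}b. So a recurrent state need not lie on any closed sequence of moves.
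\end{ex}

\begin{prop}\label{p:reflecting}
Let $G$ be admissible, with $|V|\geq5$, and not the pentagon. Let $\mC$ be a class of mixing states. Suppose either that $\mC$ is terminal, or that $G$ has no loops and $\mC$ has no permanent pair. Then $\mC$ contains a reflecting state.
\end{prop}

\begin{proof}
Suppose that it does not. A \emph{position} is a triple $(M,s,X)$, where $X$ is a strongly connected component of $D(M)$, possibly a single vertex, and $M+sx\in\mC$ for $x\in X$. Put $Y=\ol X$. An \emph{$s$-circuit} is a connection from $s$ to $s$ through $M$. Each position satisfies:
\begin{itemize}
\item[(P1)] $D(M)$ has no path from $X$ to $Y$. In particular, $X\cap Y=\emptyset$.
\item[(P2)] Each $s$-circuit uses each pair meeting $X$.
\end{itemize}
Indeed, a shortest path from $x\in X$ to $\ol x$, or an $s$-circuit avoiding $x\ol x$, would make $M+sx$ reflecting.

Call the pairs of $M$ not meeting $X$ \emph{outer}. A \emph{bridge} is a connection through outer pairs with both ends in $X\cup Y\cup\{s\}$. A bridge from $s$ to $X$ is an \emph{entry}, one from $s$ to $Y$ is an \emph{exit}, and one from $X$ to $X$ is a \emph{reversal}. We further have:
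\begin{itemize}
\item[(P3)] Each connection through outer pairs starting in $X\cup Y\cup\{s\}$ extends to a bridge. There is no bridge from $s$ to $s$ or from $Y$ to $Y$, and each bridge from $Y$ to $X$ is trivial.
\item[(P4)] There exist an exit and a reversal.
\end{itemize}
The first sentence of (P3) is Lemma \ref{l:basic}a. The second follows from (P1), (P2), and the fact that $X$ is a strongly connected component. For (P4), take $q\in X$. Lemma \ref{l:basic}b gives a connection from $s$ to $\ol q$, which starts with an exit by (P1). It also gives a path in $D(M)$ from $\ol q$ to $q$, which passes from $Y$ to $X$ along a reversal.

\step{Step 1: If $|X|\geq2$, there is no entry.}
Choose a counterexample with $n=|X|$ maximal. Take an entry ending at $x$ and an exit ending at $y=\ol a$. Any path in $X$ from $x$ to $a$ completes these to an $s$-circuit, so it visits all of $X$. Hence a shortest one has the form $x=x_1,\dots,x_n=a$. The same holds for every choice of entry and exit. Comparing distances, all entries end at $x$ and all exits end at $y$.

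Swap at $a$, obtaining a position $(M',y,X')$. The path $x_1,\dots,x_n$, followed by any entry, is closed in $D(M')$. So $X'$ contains $X$ and the tails of all entries. Since $n\geq2$, the vertex $y$ has a neighbor in $X$, and this is an entry for the new position. By maximality $X'=X$, so all entries of $s$ are trivial. Moreover, the reversed old exit is an exit for the new position, ending at the partner of $a$. By the previous paragraph, each neighbor of $y$ in $X$ has distance $n-1$ to $a$ in $D(M')$, so it is $x$.

Return to $(M,s,X)$. Let $U$ consist of $s$, $y$, and the vertices of all pairs used by exits. Each bridge starting at $s$ or $y$ is now either a trivial bridge to $x$ or a bridge between $s$ and $y$. By (P3), all neighbors of vertices of $U$ lie in $U\cup\{x\}$. No exit ends at $\ol x$, so all neighbors of $\ol x$ lie in $X$. As $x_1,\dots,x_n$ is shortest, they lie in $\{x_1,x_2\}$. There are at least two, so $\ol x\sim x$. Thus $x$ separates its neighbors $s\in U$ and $\ol x\notin U$, contradicting admissibility.

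\step{Step 2: Suppose $|X|\geq2$ and all exits are trivial. If a reversal $Q$ has ends $x',x''$, then $x'\neq x''$, $X=\{x',x''\}$, and $N(s)=Y$.}
By Step 1 and (P3), $N(s)=\ol A$ for some $A\subseteq X$ with $|A|\geq2$. Let $\pi',\pi''$ be any paths in $X$ starting at $x',x''$ and stopped on first reaching $A$. With $Q$ they form an $s$-circuit, so they cover $X$. Thus they end at different points, and these make up $A$. This holds for all choices, so $\pi'$ and $\pi''$ are disjoint. Choose both to be shortest.

Suppose $x'\notin A$, and let $y=\ol{x'}$. All neighbors of $y$ lie in $X$. None lies on $\pi''$, since $\pi'$ could then be rerouted to the end of $\pi''$. So they are the first two vertices of $\pi'$, and in particular $y\sim x'$. Swap at $x'$. The arrow $(x',s)$, followed by $\pi''$ reversed and $Q$ reversed, is a closed walk. So the pairs of $\pi''$ meet the new strongly connected component. However, $\pi'$ without its first arrow, followed by $(s,x')$, is a $y$-circuit avoiding these pairs. This contradicts (P2). So $x'\in A$, and likewise $x''\in A$, which proves the claim.

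\step{Step 3: The two ends of each reversal are equal.}
Suppose $Q$ has ends $x'\neq x''$. Let $L$ be any exit, ending at $\ol a$. After exchanging $x'$ and $x''$ if necessary, a shortest path $\pi''$ from $x''$ to $a$ avoids $x'$. Swap at $x'$, and let $y=\ol{x'}$. The arrow $(x',s)$, followed by $L$, by $\pi''$ reversed, and by $Q$ reversed, is a closed walk. So each $y$-circuit uses all pairs of $L$ and $Q$.

Let $L_1$ be any exit of the original position, ending at $\ol{a_1}$. Build a $y$-circuit as follows. Take a simple path in $X$ from $x'$ to $a_1$, without its first arrow. Follow it by $L_1$ reversed and by $(s,x')$. Finish with the reverse of a simple closed path in $X$ through $x'$, again omitting the arrow on $x'y$. The only outer pairs in this circuit are those of $L_1$. So $L_1$ uses all pairs of $L$ and $Q$. In particular, all exits use the same pairs.

Suppose a shortest exit $L$ is nontrivial. Then $s$ has a neighbor $u$ other than the first tail of $L$. By Step 1 and (P3), $u$ is the first tail of an exit, so it lies in a pair of $L$. If $u$ is a tail of $L$, we get a shorter exit. If it is a head, we get a bridge from $s$ to $s$. Both are impossible. So all exits are trivial, and hence so is $Q$.

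By Step 2, the vertex $s$ has exactly two neighbors, and $Z=(s,\ol{x'},x'',x',\ol{x''})$ is a $5$-cycle in $G$. On $Z$, the state $M+sx'$ is one of those in Example \ref{e:pentagon}. The moves of that example show that all five of its rotations lie in $\mC$. So the argument applies with any vertex of $Z$ in the role of $s$, and each vertex of $Z$ has exactly two neighbors. Thus $Z$ is a component of $G$. No black edge leaves it, so $G$ is the pentagon, a contradiction.

\step{Step 4: $\mC$ is not terminal.}
If it is, slide $s$ to reach a position in which no edge of $D(M)$ leaves $X$. All exits are then trivial, so Steps 2 and 3 give $X=\{q\}$. For $t=\ol q$ we get $N(t)=\{q,s\}$. If $s$ had a neighbor outside the fork, sending $t$ there would give a reflecting state, because $t$ is connected to itself through $qs$. So $s$ and $t$ have no neighbors outside the fork. Then either $q$ is a cut vertex, or the fork spans a component of $G$ that no black edge leaves. Both are impossible.

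\step{Step 5: If $G$ has no loops, then $\mC$ has a permanent pair.}
A \emph{lasso} is an $s$-circuit $\sigma\ell\ol\sigma$ such that $\sigma\ell$ repeats no pair. Since $G$ has no loops, $\ell$ is nonempty. An $s$-circuit with no repeated arrow gives a lasso: follow it until a pair first repeats, and then return the way it came.

First we show that, if $|X|\geq2$, then $\ell$ uses only outer pairs. There are no entries, so the first non-outer arrow of the lasso has tail in $Y$ and the last has tail in $X$. By Step 3, the lasso therefore contains $(\ol x,x),Q,(x,\ol x)$ for some $x\in X$ and some reversal $Q$. The pair $x\ol x$ is used twice, so it lies on $\sigma$, and $\ell$ lies in $Q$.

Say that $M+sq$ is \emph{tied to $\ell$} if there is a lasso $\sigma\ell\ol\sigma$ with the pair $q\ol q$ on $\sigma$. Some state of $\mC$ is tied to some $\ell$. For a position with $|X|\geq2$, this follows from (P4), (P2), and the previous paragraph. For $X=\{q\}$, take a shortest exit $L$ and a shortest reversal $Q$. By (P3), $L$ repeats no pair and shares none with $Q$. So the lasso obtained from $L,(\ol q,q),Q,(q,\ol q),\ol L$ has $q\ol q$ on $\sigma$.

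Being tied to $\ell$ survives swapping. Indeed, by (P1) we have $\sigma=\sigma_1(\ol q,q)\sigma_2$, and we replace it by $\ol{\sigma_1}(s,q)\sigma_2$. It also survives a slide from $q$ to $q'$ within $\mC$. By (P2), the pair of $q'$ lies on the lasso. Suppose it lies on $\ell$. Following $\ell$ or $\ol\ell$, and then $\ol\sigma$, leads from $q'$ back to $q$. So $q'\in X$ and $|X|\geq2$, whereas $\ell$ must then use only outer pairs. Hence the pair of $q'$ lies on $\sigma$.

So every state of $\mC$ is tied to $\ell$, and the pairs of $\ell$ are permanent. Steps 4 and 5 together contradict the hypothesis.
\end{proof}

\subsection{Uniqueness of the mixing class}

\begin{prop}\label{p:induction}
Let $G$ be admissible and let $B$ be mixing.
\begin{enumerate}[(a)]
\item Each safe set is a pair of some descendant of $B$.
\item The states of each transitive frame are descendants of $B$.
\end{enumerate}
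\end{prop}

\begin{proof}
We induct on $|V|$. If $|V|=3$, there are no safe sets and (b) is Lemma \ref{l:basic}c. The pentagon is covered by Example \ref{e:pentagon}. In all other cases, pass to a terminal class of descendants of $B$. By Proposition \ref{p:reflecting} and Lemma \ref{l:grow}, it contains the states of some transitive frame $(M,s)$.

(a) Let $e=xy$ be safe. By Lemma \ref{l:safe}b, it suffices to make $e$ a black edge. This is immediate if $e\in M$, or if $s\in e$, since $s$ can slide anywhere. So assume that $s,x,\ol x,y,\ol y$ are distinct.

If there is a connection from $s$ to $y$ through $M-x\ol x$, then slide $s$ to $\ol x$, swap, and slide $x$ along the connection to $y$. We may therefore assume
\begin{equation}\label{eq:noconnection}
\text{$s$ has no connection to $y$ through $M-x\ol x$, and none to $x$ through $M-y\ol y$.}
\end{equation}
In particular, $s$ is adjacent to neither $x$ nor $y$.

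Suppose $|V|=5$. Then $s$ is adjacent to $\ol x$ and $\ol y$. By \eqref{eq:noconnection}, neither $x$ nor $y$ has a loop. Since $e$ is safe, each is adjacent to both $\ol x$ and $\ol y$. Slide $s$ to $x$, let $s$ send $\ol x$ to $\ol y$, and let $\ol x$ send $y$ to $x$.

Suppose $|V|\geq7$, and let $W=V-\{s,x,y\}$. We find $z\in W$ such that $f=sz$ is safe. If $G$ is disconnected, take $z$ outside the component of $s$. Suppose $G$ is connected and no such $z$ exists. Then $s$ is adjacent to all of $W$, and each $z\in W$ has just one neighbor besides $s$. That neighbor lies in $e$, since $G-s$ is connected. For $z\in W-\{\ol x,\ol y\}$, the arrow $(\ol z,z)$ then contradicts \eqref{eq:noconnection}.

The set $e$ is safe in $G/f$. Indeed, a vertex of $e$ that loses the neighbor $z$ gains a loop if $s$ has one, and otherwise becomes adjacent to two neighbors of $s$, which lie outside $e$. Also, $e$ can lie in a component of $G/f$ with at most four vertices only if $e$ and $f$ join the same two triangles. This would make $s$ adjacent to $x$ or $y$.

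Since $s\in f$, some descendant has $f$ as a pair. Now apply the inductive hypothesis to $G/f$, using Lemmas \ref{l:safe}a and \ref{l:freeze}a.

(b) Let $(M^*,s^*)$ be transitive. If $M^*$ contains a safe pair $e$, use (a), and then apply the inductive hypothesis to the transitive frame $(M^*-e,s^*)$ of $G/e$.

Suppose $M^*$ contains no safe pair. Then $G$ is connected, and in each pair we can choose a loopless vertex that is adjacent to its partner and has exactly one other neighbor. Some edge of $D(M^*)$ leaves the set of partners of chosen vertices, so two chosen vertices $x,x'$ are adjacent. Let $y,y'$ be their partners, so that $N(x)=\{y,x'\}$ and $N(x')=\{y',x\}$.

Freeze the other pairs of $M^*$. This does not change $N(x)$ or $N(x')$. Transitivity forces loops at $y$ and $y'$, since these give the only possible edges of $D(M^*)$ between $\{y,x'\}$ and $\{x,y'\}$, one in each direction. Let $M'$ be obtained from $M^*$ by replacing $xy,x'y'$ with $yx',xy'$. The closed walk $(y,x'),(x,y'),(y',x),(x',y)$ shows that $(M',s^*)$ is transitive. This remains true after unfreezing, because each frozen arrow lies on a connection between two of $x,x',y,y'$. As $yx'$ is safe, the states of $(M',s^*)$ are descendants of $B$.

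In the frozen graph, $s^*$ is adjacent to $y$, to $y'$, or to itself. By symmetry, assume one of the last two. Slide $s^*$ to $x'$. Either $s^*$ sends $y$ to $y'$, or it sends $y$ to $s^*$ and then $x'$ sends $y$ to $y'$. The fork is now $\fork{y,y',x}$. Let $y$ send $x$ to $y$, and let $x$ send $y'$ to $x'$. The resulting state is $M^*+s^*x'$.
\end{proof}

\begin{prop}\label{p:mixing}
Let $G$ be a lone axis graph. Exactly one class of mixing states has no permanent pair. It is terminal and is reachable from every mixing state. Unless $G$ is the pentagon, it contains the states of a transitive frame.
\end{prop}

\begin{proof}
For the pentagon, see Example \ref{e:pentagon}. Otherwise, Lemma \ref{l:safe}c provides a mixing state, and hence a terminal class $\mC_0$ of mixing states. By Proposition \ref{p:induction}b, $\mC_0$ contains the states of every transitive frame. By Proposition \ref{p:reflecting} and Lemma \ref{l:grow}, any class of mixing states that is terminal or has no permanent pair contains such a state, and so equals $\mC_0$. Finally, $\mC_0$ has no permanent pair, since in a transitive frame $s$ can slide to any vertex.
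\end{proof}

\section{Components of the lone axis automata}\label{s:classification}

From now on $G$ is a lone axis graph. By Propositions \ref{p:oriented} and \ref{p:mixing}, the terminal classes of recurrent states are one mixing class and one class for each polarization. They are also exactly the classes of recurrent states with no permanent pair.

\subsection{Terminal classes carry lone axis outer automorphisms}

\begin{prop}\label{p:realize}
Each terminal class $\mC$ of recurrent states contains a closed sequence of moves $w$ with the following property. For each closed sequence beginning with $w$, the composition $g$ of the folds \eqref{eq:fold} is a tt map with PF transition matrix, representing a lone axis $\vphi$ with $\IW(\vphi)\cong G$.
\end{prop}

\begin{proof}
Any sequence of moves in $\mC$ can be closed up. Unless $G$ is the pentagon, we choose a base state $B$ in which some tip $t$ can send the other tip to two different vertices. In the oriented case any state will do. In a transitive frame $(M,s)$, choose $t$ with two neighbors in $G-s$ and slide $s$ to $\ol t$. We build $w$ from three closed sequences at $B$.

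\step{Using all edges of $G$.}
Say that the move in which $t$ sends $s$ to $q'$ \emph{uses} the edge $tq'$. Each edge of $G$ is used by a move in $\mC$. In the oriented case, this holds because each element of $Y$ can be made a tip. In a transitive frame, slides of $s$ use all edges of $G-s$, and an edge $su$ is used when $s$ sits at $u$ and sends $\ol u$ to $u$. For the pentagon it is clear. So some closed sequence uses all edges of $G$.

\step{A positive transition matrix.}
Track the black edges through moves, identifying $qs$ with $q's$. Suppose some sequence starting at $B$ brings edges $e$ and $f$ together as the fork. One more move folds $e$ over $f$. Close up the sequence, and repeat it until it permutes the edges trivially. The resulting map takes each edge over itself, and takes $e$ over $f$. Each edge can be brought into the fork, as no pair is permanent, and consecutive forks share an edge. So these relations connect all edges, and a product of such sequences gives a map $h$ with positive transition matrix.

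\step{Removing Nielsen paths.}
This step adapts \cite[Proposition 7.1]{cllong}. Call a path \emph{legal} if it never turns between two directions with the same label. The folds \eqref{eq:fold} preserve legality. A \emph{bent line} consists of two legal rays, its \emph{legs}, starting with $(q,t)$ and $(q,s)$. Suppose $t$ sends $s$ to $q'$. The reduced image of a bent line is again bent if the second edge of the leg starting with $(q,t)$ has label $q'$. Otherwise it is legal, and we say that the line is \emph{killed}. We find a closed sequence killing all bent lines.

Suppose $G$ is not the pentagon, and fix closed sequences $w_1,w_2$ beginning with two different moves by $t$. Call two bent lines \emph{$n$-equivalent} if corresponding legs agree in their first $n$ edges. Let $K$ be a cancellation bound for $h$, $w_1$, and $w_2$, and let $n=K+2$. The map $h$ at least doubles the lengths of legal paths. So, for $m\geq n$, it either kills a whole $m$-equivalence class or maps it into one $(m+2)$-equivalence class.

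Suppose the images of all surviving lines lie in $k>0$ of the finitely many $n$-equivalence classes. After applying a power of $h$, they lie in at most $k$ of the $(n+K)$-equivalence classes. One of $w_1,w_2$ kills a chosen one of these classes. It kills each of the others or maps it into one $n$-equivalence class. This lowers $k$, and we repeat until $k=0$.

For the pentagon, name the arrows of $B_q$ by $a=(q,q+2)$, $b=(q,q+3)$, and $c=(q+1,q+4)$. The move $B_q\to B_{q+1}$ is $a\mapsto\ol c$, $b\mapsto\ol ca$, $c\mapsto b$. If a bent line survives three such moves, then the first and third force one leg to begin with $ac\ol b$. As long as the line survives, this leg evolves as
$$ac\ol b\cdots\ \to\ b\ol ac\cdots\ \to\ acb\cdots\ \to\ b\ol ca\cdots\ \to\ a\ol b\ol c\cdots,$$
and the fifth move kills the line. These five moves form a closed sequence.

\step{Conclusion.}
Let $w$ be the killing sequence followed by the other two. The map $g$ takes walks to walks, so it is a tt map, and its transition matrix is positive. Since $Dg$ preserves labels and identifies the two directions labeled $q$, the gates correspond to the labels. The labels of each taken turn span an edge of $G$, and each edge used by a move occurs in this way. So the stable Whitehead graphs form a copy of $G$. By positivity, the one nonperiodic direction lies in a taken turn, so the local Whitehead graphs are connected. A PNP with one illegal turn would extend to a bent line that is never killed, so there are no PNPs. Proposition \ref{p:fic} completes the proof.
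\end{proof}

\subsection{The classification}

Let $\vphi$ be a lone axis outer automorphism whose loop passes through $\mG(B,t)$. The leaves of its attracting lamination are smooth paths crossing all edges of $\mG(B,t)$. So the lamination is \emph{orientable}, meaning that the edges can be oriented so that each leaf crosses them coherently, exactly when $B$ is oriented. The polarization then separates the incoming periodic directions from the outgoing ones.

\begin{thm}\label{t:main}
Let $G$ be a lone axis graph of rank $r\geq3$.
\begin{enumerate}[(a)]
\item $\mA(G)$ has exactly one nonorientable essential component, and exactly one orientable essential component for each $\Aut(G)$-orbit of polarizations of $G$. Two lone axis outer automorphisms with ideal Whitehead graph $G$ are carried by the same component if and only if their attracting laminations are both nonorientable, or are both orientable with isomorphic polarizations.
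\item Each vertex of $\mA(G)$ has a directed path to exactly one essential component, and no edge leaves an essential component. So each connected component of $\mA(G)$, as an undirected graph, contains exactly one essential component.
\item Each finite directed path in an essential component lies on a loop representing a lone axis $\vphi\in\out$ with $\IW(\vphi)\cong G$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{l:dictionary}, each terminal class of recurrent states projects onto a strongly connected component of $\mA(G)$ that no edge leaves. Two classes have the same projection exactly when they differ by $\Aut(G)$. By Proposition \ref{p:realize}, these components are essential and satisfy (c).

Conversely, take a loop with PF transition matrix. A power of it comes from a closed sequence of moves in some class. A permanent pair would be an edge that this power maps to itself, so there is none. By Lemma \ref{l:types} and Propositions \ref{p:oriented} and \ref{p:mixing}, the class is terminal. This proves (a).

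The same three results show that each recurrent state leads to exactly one terminal class, and that moves do not change this class. This proves (b).
\end{proof}

\begin{cor}\label{c:shadow}
Let $\vphi_1,\dots,\vphi_k$ be lone axis outer automorphisms with ideal Whitehead graph $G$, carried by one component, and let $L,\varepsilon>0$. Then that component carries a lone axis $\psi$ whose axis contains, for each $i$, a segment of length $L$ staying within $\varepsilon$ of a translate of the axis of $\vphi_i$.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:main}c to a path running $n$ times around the loop of each $\vphi_i$. At the start of the $i$th block, the vector of edge lengths on the axis of $\psi$ is the image of a positive vector under the $n$th power of the transition matrix of $\vphi_i$. As $n\to\infty$, it converges projectively to the PF eigenvector, which gives the lengths on the axis of $\vphi_i$. From there the two axes perform the same folds, so they are close on any fixed number of periods.
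\end{proof}

\section{Monodromy \& spin structures}\label{s:monodromy}

Let $\mC$ be an essential component of $\mA(G)$, and mark the graph underlying one of its vertices. The directed loops at that vertex generate the \emph{monodromy group} $\Mon(\mC)\leq\out$, well defined up to conjugacy. The marked ltt structures above $\mC$, joined by folds, form a graph on which $\out$ acts. The action is transitive on its connected components, and $\Mon(\mC)$ is the stabilizer of one of them.

\begin{thm}\label{t:monodromy}
Let $G$ be a lone axis graph with components $G_i$, and let $\mC$ be an essential component of $\mA(G)$.
\begin{enumerate}[(a)]
\item If $G-v$ is nonbipartite for each vertex $v$, then $\Mon(\mC)$ contains each outer automorphism with determinant $1$ on $H_1(F_r;\ZZ)$. If $G$ is principal, then $\Mon(\mC)=\out$.
\item If $G$ is bipartite and $\mC$ is nonorientable, then $\Mon(\mC)$ fixes a nonzero class in $H^1(F_r;\ZZ/2)$. So its index is at least $2^r-1$.
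\item If $\mC$ has polarization $(X,Y)$ and $d=\gcd_i(|Y\cap G_i|-1)$, then $\Mon(\mC)$ has index at least $d^r$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Here $\mC$ is nonorientable and $G$ is not the pentagon, so there is a transitive frame $(M,s)$. Let $\G_M$ be the connected graph of rank $r-1$ formed by the pairs of $M$.

We first show that $D(M)\to\G_M$ is surjective on fundamental groups. Expand each vertex of $D(M)$ to a copy of its arrow. The original edges of $D(M)$ then form the bipartite double cover of $G-s$. Collapse each component of this cover to a point. Each such component maps onto some connected graph $G_i-s$, so each path in $\G_M$ lifts to the collapsed graph. A vertex of $\G_M$ with $G_i-s$ nonbipartite has just one preimage, so loops there lift to loops. This gives surjectivity. Since $D(M)$ is strongly connected, its directed closed paths at any base vertex therefore generate $\pi_1(\G_M)$.

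Call $x\in V-s$ \emph{accessible} if $s$ has a connection to $x$ through $M-x\ol x$. By transitivity, each pair contains an accessible vertex. There is also an $s$-circuit, hence a lasso $\sigma\ell\ol\sigma$ as in the proof of Proposition \ref{p:reflecting}. A pair of $\ell$ is a nonseparating edge of $\G_M$, and both of its vertices are accessible. Call this edge $a_1$, and choose a maximal tree of $\G_M$ avoiding it. Let $a_1,\dots,a_{r-1}$ be the edges outside the tree, each oriented toward an accessible vertex. Let $a_r$ be the edge starting at $s$. This marks each $\G_{M+sx}$.

Slides of $s$ induce maps $a_r\mapsto a_rv$ with $v\in\langle a_1,\dots,a_{r-1}\rangle$, and closed slides generate all of them. So these maps lie in $\Mon(\mC)$, and this subgroup does not depend on where $s$ sits.

Now let $i<r$, and let $x$ be the head of $a_i$. Slide $s$ to $x$, swap, and slide $\ol x$ back to $x$ along a connection witnessing accessibility. This induces $a_i\mapsto a_iua_r$, with $u$ a word in the $a_j$ for $j\neq i,r$. Conjugating by slides of $s$ gives $a_i\mapsto a_iua_rv$ for every such word $v$. The elements $ua_rv$ generate $\langle a_j: j\neq i\rangle$. So $\Mon(\mC)$ contains all right transvections. Using the other end of $a_1$, it also contains the left transvections of $a_1$. The Nielsen moves
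$$(a_1,a_j)\to(a_1a_j,a_j)\to(a_1a_j,a_1^{-1})\to(a_j,a_1^{-1})$$
then give an element that conjugates the transvections of $a_1$ to those of $a_j$. Thus $\Mon(\mC)$ contains all transvections, and these generate the determinant-one subgroup.

Suppose $G$ is principal. Choose a frame so that $\G_M$ is connected and has a loop $x\ol x$ at a trivalent vertex. Let $Z$ be a strongly connected component of $D(M)$ that no edge leaves. If $Z\cap\ol Z=\emptyset$, then $\ol Z$ is an independent set with at most $|\ol Z|$ neighbors in $G-s$. This forces $\ol Z$ to be one neighbor of $s$, paired with the other, contrary to the connectedness of $\G_M$. So $Z=\ol Z$, and connectedness gives $Z=V-s$. The frame is thus transitive, and its states lie over $\mC$. Let $s$ sit away from $x\ol x$. The automorphism of $G$ exchanging $x$ and $\ol x$ fixes this state and gives a relabeling of determinant $-1$.

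(b) Two-color $G$, and give a black edge the value $1\in\ZZ/2$ exactly when its ends have the same color. Recoloring a component changes this cocycle on $\G_B$ by a coboundary. Its class is preserved by \eqref{eq:fold}, since $t$ and $q'$ have different colors. If the class vanished, then for some coloring all black edges would join different colors, and $B$ would not be mixing. Finally, $\out$ acts transitively on the nonzero classes.

(c) We use a version of the determinant of the Magnus representation (compare \cite{morita}). Write $H=H_1(F_r;\ZZ)$ multiplicatively, let $\Bbbk$ be the fraction field of $\ZZ[H]$, and let $W=H_1(F_r;\Bbbk)$, with twisted coefficients. This is a vector space of dimension $r-1$ on which $\Aut(F_r)$ acts semilinearly. An inner automorphism acts as a scalar in $H$. Since $\sum_i(|Y\cap G_i|-1)=r-1$, we know that $d$ divides $r-1$. Hence $\out$ acts on
$$S=(\det W-\{0\})\,/\,\{\pm h^d: h\in H\}.$$

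For a marked graph, the cellular chains of the maximal abelian cover, tensored with $\Bbbk$, give an exact sequence $0\to W\to C_1\to C_0\to0$. So a choice of lifts of all cells determines a nonzero element of $\det W\cong\det C_1\otimes(\det C_0)^*$, up to sign. For an oriented state, lift the vertices arbitrarily, and lift each edge so that its end in $Y$ is at a chosen vertex. Translating the lift of the vertex $G_i$ by $h$ multiplies the element by $h^{|Y\cap G_i|-1}$. So its class in $S$ is canonical. We call it the \emph{$d$-spin structure} of the marked state.

With corresponding lifts of vertices, the fold \eqref{eq:fold} is the identity on $C_0$ and an elementary matrix on $C_1$, because it does not move the end $s\in Y$. So $\Mon(\mC)$ fixes the $d$-spin structure. On the other hand, for a basis $a_1,\dots,a_r$ and $i\neq j$, the automorphism $a_i\mapsto a_ja_ia_j^{-1}$ acts linearly on $W$. Computing on the rose, its determinant is $a_j$. Each $\out$-orbit in $S$ therefore has at least $d^r$ elements.
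\end{proof}

\begin{thebibliography}{AHLP24}

\bibitem[AKP19]{akp} Y. Algom-Kfir, I. Kapovich, and C. Pfaff. Stable strata of geodesics in outer space. \emph{Int. Math. Res. Not.}, 2019.

\bibitem[AHLP24]{ahlp} N. Andrew, P. Hillen, R. A. Lyman, and C. Pfaff. Low complexity among principal fully irreducible elements of $\mathrm{Out}(F_3)$. arXiv:2405.03681.

\bibitem[BH92]{bh92} M. Bestvina and M. Handel. Train tracks and automorphisms of free groups. \emph{Ann. of Math.} 135, 1992.

\bibitem[CS21]{cs} A. Calderon and N. Salter. Higher spin mapping class groups and strata of abelian differentials over Teichm\"uller space. \emph{Adv. Math.} 389, 2021.

\bibitem[Coo87]{cooper} D. Cooper. Automorphisms of free groups have finitely generated fixed point sets. \emph{J. Algebra} 111, 1987.

\bibitem[CL15a]{clindex} T. Coulbois and M. Lustig. Index realization for automorphisms of free groups. arXiv:1506.04536.

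\bibitem[CL15b]{cllong} T. Coulbois and M. Lustig. Long turns, INP's and index for free group automorphisms. arXiv:1506.04532.

\bibitem[CV86]{cv86} M. Culler and K. Vogtmann. Moduli of graphs and automorphisms of free groups. \emph{Invent. Math.} 84, 1986.

\bibitem[GP20]{gp} D. Gagnier and C. Pfaff. Taking the high-edge route through outer space in rank 3. arXiv:2011.14913.

\bibitem[HM11]{hm11} M. Handel and L. Mosher. Axes in outer space. \emph{Mem. Amer. Math. Soc.} 213, 2011.

\bibitem[KZ03]{kz} M. Kontsevich and A. Zorich. Connected components of the moduli spaces of Abelian differentials with prescribed singularities. \emph{Invent. Math.} 153, 2003.

\bibitem[Lan08]{lanneau} E. Lanneau. Connected components of the strata of the moduli spaces of quadratic differentials. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41, 2008.

\bibitem[MS93]{ms} H. Masur and J. Smillie. Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms. \emph{Comment. Math. Helv.} 68, 1993.

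\bibitem[Mor93]{morita} S. Morita. Abelian quotients of subgroups of the mapping class group of surfaces. \emph{Duke Math. J.} 70, 1993.

\bibitem[MP16]{mp} L. Mosher and C. Pfaff. Lone axes in outer space. \emph{Algebr. Geom. Topol.} 16, 2016.

\bibitem[Pfa15a]{iwg1} C. Pfaff. Ideal Whitehead graphs in $\out$ I: Some unachieved graphs. \emph{New York J. Math.} 21, 2015.

\bibitem[Pfa15b]{iwg2} C. Pfaff. Ideal Whitehead graphs in $\out$ II: The complete graph in each rank. \emph{J. Homotopy Relat. Struct.} 10, 2015.

\bibitem[Pfa16]{iwg3} C. Pfaff. Ideal Whitehead graphs in $\out$ III: Achieved graphs in rank 3. \emph{J. Topol. Anal.} 8, 2016.

\bibitem[Pfa24]{pfaff} C. Pfaff. $\out$ train track automata I: Proper full fold decompositions. arXiv:2409.05599.

\bibitem[Sta83]{s83} J. Stallings. Topology of finite graphs. \emph{Invent. Math.} 71, 1983.

\bibitem[Wil74]{wilson} R. M. Wilson. Graph puzzles, homotopy, and the alternating group. \emph{J. Combin. Theory Ser. B} 16, 1974.

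\end{thebibliography}

\end{document}
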